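\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cCL}{\mathcal{CL}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\va}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp dimension bounds for attractors of parabolic equations with state-dependent delay}
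\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study semilinear parabolic equations with a discrete state-dependent delay. Chueshov and Rezounenko obtained finite-dimensional global and exponential attractors for these equations, assuming a bound on the delay time and Lipschitz estimates in spaces of negative order. We remove these assumptions and show that attraction holds in the norm of classical solutions. Our main result is an explicit bound for the fractal dimension, linear in the delay time, which is optimal up to constants for every linear part. For the Laplacian in a $d$-dimensional domain, the largest possible dimension grows with the Lipschitz constant of the delay with the exponent $(2d+4)/(d+4)$. If the Lipschitz condition on the delay is replaced by any weaker modulus of continuity, the attractor can contain a Hilbert cube.
\end{abstract}

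\section{Introduction}

In many models of population dynamics and physiology, the time lag in a feedback is determined by the state of the system. This produces terms of the form $F_0(u(t-\eta(u_t)))$, where $u_t$ is the history of the solution over an interval of length $r$. Such a term is generally not Lipschitz on the space of continuous histories, even for smooth $F_0$ and $\eta$; see the survey \cite{HKWW}. The usual ways of estimating the dimension of an attractor therefore do not apply directly.

Our starting point is the paper of Chueshov and Rezounenko \cite{CR} on the abstract parabolic equation \eqref{eq} below. Their main result \cite[Theorem 4.2]{CR} gives a compact global attractor when $m_Fr$ is small, where $m_F$ is the linear growth rate of $F_0$. Under two further Lipschitz conditions in norms of negative order, it gives finite fractal dimension and an exponential attractor. The dimension is not estimated in terms of the data. Moreover, $F_0$ is required throughout to be Lipschitz in the dual of the energy space, which excludes all nonlinear birth terms acting pointwise in space (Remark~\ref{re:local}).

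Later work on parabolic equations with state-dependent delay treats classical solutions and the solution manifold \cite{KR}, well-posedness and global attractors for abstract equations \cite{HFW}, and pullback attractors without uniqueness for supercritical nonlinearities \cite{WL}. The quantitative dimension estimates known to us concern delays which do not depend on the state. Hu and Caraballo \cite{HC} give bounds for partial functional differential equations in terms of the constants of an exponential dichotomy. For the Mackey--Glass equation, Farmer \cite{Farmer} observed numerically that the dimension grows linearly with the delay. Anikushin \cite{An} proved upper bounds of this order for smooth ordinary delay equations, using the trace formula in adapted metrics.

Our first main result (Theorem~\ref{th:main}) gives finite-dimensional global and exponential attractors for every $r>0$. It uses no estimate in a norm of negative order and no potential structure, and it yields
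\begin{equation}\label{intro}
\dim_f\fA\le C_0\,(1+\la r)\Big(N(\la)+\frac{\La^2}{\la^2}\Big)
\qquad\text{for all }\la\ge 2^{11}\om .
\end{equation}
Here $C_0$ is an absolute constant, $N$ is the eigenvalue counting function of the linear part, and $\om$ measures the Lipschitz constants of the nonlinearities. The number $\La$ is the product of the Lipschitz constants of $F_0$ and $\eta$ with a bound for $\|\dot u\|$.

Our second main result (Theorem~\ref{th:sharp}) shows that \eqref{intro}, minimized over $\la$, is sharp up to constants for every linear part. For the Laplacian in dimension $d$, the largest possible dimension is therefore of order
\[
r\big(\om^{1+d/2}+\La^{(2d+4)/(d+4)}\big).
\]
The same theorem shows that Lipschitz continuity of the delay cannot be replaced by any weaker modulus of continuity.

The data are only Lipschitz, so we use coverings instead of linearization. The key observation is that the delay is a scalar. Its variations therefore move the solution inside a Hilbert--Schmidt ellipsoid, whose entropy does not depend on the number of modes involved. Since the delay in turn depends on the solution, we apply this observation successively on all dyadic time intervals. For the lower bound, we make the delay write the words of an error-correcting code into the Fourier modes and read them back from the history. The other ingredients are classical: Halanay's inequality \cite{Halanay}, the splitting into low and high modes \cite{Lad}, the construction of exponential attractors from coverings \cite{EFNT,CS}, and lower bounds through unstable sets \cite{BV}.

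\section{Model description}

Let $H$ be an infinite-dimensional real separable Hilbert space with norm $\|\cdot\|$, and let $h\in H$ and $r>0$. We consider the problem
\begin{equation}\label{eq}
\dot u(t)+Au(t)+F(u_t)+G(u(t))=h,\quad t>0,\qquad u_0=\va,
\end{equation}
where $u_t(\theta)=u(t+\theta)$ for $\theta\in[-r,0]$. The space $\cC=C([-r,0];H)$ carries the supremum norm $|\cdot|_\cC$.

\begin{assumption}[Basic hypotheses]\label{as:basic}\leavevmode
\begin{itemize}
\item[\bf(A)] $A$ is self-adjoint and has an orthonormal basis of eigenvectors $e_k$, with eigenvalues $0<\la_1\le\la_2\le\dots$ tending to infinity. We write $\|v\|_\alpha=\|A^\alpha v\|$ and denote by $H_\alpha$ the corresponding scale of spaces. Further, $N(\la)=\#\{k:\la_k\le\la\}$, and $P_n$ is the orthogonal projection onto the span of $e_1,\dots,e_n$.
\item[\bf(F)] $F(\va)=F_0(\va(-\eta(\va)))$, where $\eta:\cC\to[0,r]$ is continuous, $F_0:H\to H$ is Lipschitz on bounded sets, and
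\[
m_F:=\limsup_{\|v\|\to\infty}\|F_0(v)\|/\|v\|<\infty .
\]
\item[\bf(G)] $G:H_{1/2}\to H$ is Lipschitz on bounded sets, and for some $c_1,c_2\ge0$
\[
\langle G(v),Av\rangle\ge-c_1\|v\|_{1/2}^2-c_2,\qquad v\in H_1 .
\]
\end{itemize}
\end{assumption}

Thus $F:\cC\to H$ is continuous and $\|F(\va)\|\le c(1+|\va|_\cC)$. We keep the next condition separate, because we also examine what happens without it:
\begin{itemize}
\item[\bf(L)] $\eta$ is Lipschitz on bounded subsets of $\cC$.
\end{itemize}
All four conditions follow from \cite[Assumption 2.1]{CR}.

The guiding example is the Dirichlet problem for
\begin{equation}\label{rd}
\partial_tu-\Delta u+b\big(Bu(t-\eta(u_t))\big)+g(u)=h
\end{equation}
in a smooth bounded domain $\Omega\subset\R^d$, with $H=L^2(\Omega)$. Here $b:\R\to\R$ is Lipschitz and $B$ is a bounded linear operator. Condition (G) holds if $g\in C^1$, $g(0)=0$, $g'$ is bounded below, and either $g'$ is bounded, or $d\le3$ and $|g'(s)|\le c(1+s^2)$.

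\begin{remark}\label{re:local}
In \cite{CR} the map $F_0$ must also be Lipschitz in $H_{-1/2}$. For $B=I$ this forces $b$ to be affine. Indeed, let $v_n$ take the values $s$ and $s'$ on alternating strips of width $1/n$. In $H_{-1/2}$ we have $v_n\to(s+s')/2$ and $b(v_n)\to(b(s)+b(s'))/2$, so $b$ preserves midpoints. In contrast, Assumption~\ref{as:basic} allows $B=I$ with the Nicholson function $b(s)=-cse^{-|s|}$ or the Mackey--Glass function $b(s)=-cs/(1+|s|^k)$, $k\ge1$.
\end{remark}

We take initial data in the first of the following spaces and construct attractors in the second:
\begin{align*}
\cX&=\{\va\in\cC:\va(0)\in H_{1/2}\},& |\va|_\cX&=|\va|_\cC+\|\va(0)\|_{1/2},\\
W&=C^1([-r,0];H)\cap C([-r,0];H_1),& |\va|_W&=\max_\theta\big(\|\dot\va(\theta)\|+\|A\va(\theta)\|\big).
\end{align*}
The phase space $\cCL$ of \cite{CR} consists of those $\va\in\cX$ which are Lipschitz with values in $H_{-1/2}$. The embeddings $W\subset\cCL\subset\cX\subset\cC$ are continuous.

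\section{Well-posedness}

This section uses standard methods. The linear estimates we need are collected in Lemma~\ref{le:lin} of the Appendix.

\begin{definition}[Strong solution]
A solution of \eqref{eq} on $[0,T]$ is a function
\[
u\in C([-r,T];H)\cap C([0,T];H_{1/2})\cap L^2(0,T;H_1)
\]
with $\dot u\in L^2(0,T;H)$ and $u_0=\va$ which satisfies the equation almost everywhere.
\end{definition}

Put $f_u(t)=h-F(u_t)-G(u(t))$. By linear theory, a function $u\in C([-r,T];H)\cap C([0,T];H_{1/2})$ with $u_0=\va$ is a solution if and only if
\begin{equation}\label{mild}
u(t)=e^{-tA}\va(0)+\int_0^te^{-(t-s)A}f_u(s)\,ds,\qquad 0\le t\le T .
\end{equation}

\begin{theorem}\label{th:wp}
Let Assumption~\ref{as:basic} hold.
\begin{itemize}
\item[\bf(a)] For every $\va\in\cX$ there is a solution on $[0,\infty)$. Every solution with $|\va|_\cX\le R$ satisfies $\|u(t)\|_{1/2}\le C_{R,T}$ on $[0,T]$.
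\item[\bf(b)] If {\rm(L)} holds and $\va\in W$, the solution is unique. For two solutions with $|u_0|_W,|v_0|_W\le R$ and for $t\le T$,
\begin{equation}\label{lip}
|u_t-v_t|_\cC^2+\int_0^t\|u-v\|_{1/2}^2\,ds\le C_{R,T}|u_0-v_0|_\cC^2 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) Consider the functions $u\in C([0,T];H_{1/2})$ with $u(0)=\va(0)$ and $\|u(t)\|_{1/2}\le\|\va(0)\|_{1/2}+1$, extended to $[-r,0]$ by $\va$. The right side of \eqref{mild} is a continuous map on this closed convex set. It is compact by Lemma~\ref{le:lin}(i), applied to the integral term. That term is $O(\sqrt T)$ in $H_{1/2}$, so Schauder's theorem gives a solution for a time which depends only on a bound for $|\va|_\cX$. Multiplying \eqref{eq} by $Au$ gives
\begin{equation}\label{H1}
\frac d{dt}\|u\|_{1/2}^2\le2c_1\|u\|_{1/2}^2+2c_2+\tfrac12\|F(u_t)-h\|^2 .
\end{equation}
Since $F$ grows at most linearly, Gronwall's lemma yields the stated bound and global continuation.

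(b) Let $\va\in W$. By Lemma~\ref{le:lin}(i), $u$ is $\frac14$-H\"older on $[0,T]$ in $H_{1/2}$, and hence on $[-r,T]$ in $H$. Let $L_\eta$ be a Lipschitz constant of $\eta$ on a ball containing all segments in question. For $|t-s|\le1$ we get
\begin{equation}\label{hold}
\begin{split}
\|f_u(t)-f_u(s)\|&\le C\big(|t-s|+L_\eta|t-s|^{1/4}\big)^{1/4}+C|t-s|^{1/4}\\
&\le C(1+L_\eta)|t-s|^{1/16}.
\end{split}
\end{equation}
As $\va(0)\in H_1$, Lemma~\ref{le:lin}(ii) shows that $u$ is Lipschitz on $[-r,T]$ in $H$, with a constant $M\le C_{R,T}$. Let $v$ be another solution and $z=u-v$. Inserting the term $F_0(u(t-\eta(v_t)))$, we find
\begin{equation}\label{Flip}
\|F(u_t)-F(v_t)\|\le L_F(1+L_\eta M)|z_t|_\cC ,
\end{equation}
where $L_F$ is a local Lipschitz constant of $F_0$. Multiplying the equation for $z$ by $z$ now gives $\frac d{dt}\|z\|^2+\|z\|_{1/2}^2\le C|z_t|_\cC^2$. Gronwall's lemma implies uniqueness and \eqref{lip}.
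\end{proof}

Under (L) we write $S_t\va=u_t$ for $\va\in W$. We do not claim uniqueness for general $\va\in\cX$; the results below apply to all solutions.

\section{Long time dynamics}

The definitions of absorbing sets, attraction and dimension are recalled in the Appendix. Our dissipativity condition involves neither $r$ nor $\eta$.

\begin{assumption}\label{as:D}
There are $\nu>0$, $\mu>m_F$ and $c_3\ge0$ such that
\[
\|v\|_{1/2}^2+\langle G(v),v\rangle\ge\nu\|v\|_{1/2}^2+\mu\|v\|^2-c_3,\qquad v\in H_{1/2}.
\]
\end{assumption}

Assumption 4.1 of \cite{CR} implies this inequality with every $\mu$. Its part (a) bounds the left side below by $2\nu(\|v\|_{1/2}^2+\Pi_0(v))-c$ for some $\nu>0$, where $\Pi_0\ge0$. Its part (b) gives $\mu\|v\|^2\le\nu(\|v\|_{1/2}^2+\Pi_0(v))+c_\mu$. For \eqref{rd}, Assumption~\ref{as:D} holds if
\[
\la_1+\liminf_{|s|\to\infty}g(s)/s>\|B\|\limsup_{|s|\to\infty}|b(s)/s| .
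\]
For $G=0$ it means $m_F<\la_1$. This cannot be relaxed: if $F_0(v)=-\la_1v$ and $h=0$, every multiple of $e_1$ is an equilibrium.

Next we name the two parameters which govern the dimension.

\begin{definition}\label{de:type}
Let $\om>0$ and $\La\ge0$. An equation \eqref{eq} satisfying Assumptions~\ref{as:basic}, \ref{as:D} and (L) is \emph{of type $(\om,\La)$} if there are an absorbing set $\cB$, bounded in $W$, and numbers $L_F,L_\eta,M\ge0$ with
\[
L_F\le\om,\qquad L_FL_\eta M\le\La,
\]
such that for all $\va,\psi\in\cB$ and all their values $v=\va(\theta)$, $w=\psi(\theta')$,
\begin{gather*}
|\dot\va|_\cC\le M,\qquad|\eta(\va)-\eta(\psi)|\le L_\eta|\va-\psi|_\cC,\qquad\|F_0(v)-F_0(w)\|\le L_F\|v-w\|,\\
\|G(v)-G(w)\|\le\om\|v-w\|+\om^{1/2}\|v-w\|_{1/2}.
\end{gather*}
\end{definition}

By Proposition~\ref{pr:diss} below, every such equation is of some type. One can take
\begin{equation}\label{apriori}
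\om=c,\qquad \La=cL_\eta\ln(2+L_\eta),
\end{equation}
where $c$ depends only on $A,F_0,G,h$, and $L_\eta$ is the Lipschitz constant of $\eta$ on the ball $|\va|_\cC\le c$. We set
\[
\fD(r,\om,\La)=\inf_{\la\ge\om}\,(1+\la r)\Big(N(\la)+\frac{\La^2}{\la^2}\Big).
\]
Let $\fA$ be the set of segments $u_0$ of all solutions which are defined on $\R$ and bounded in $H_{1/2}$. Our main results are the following two theorems.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:basic} and \ref{as:D} hold, and let $r>0$ be arbitrary.
\begin{itemize}
\item[\bf(A)] The set $\fA$ is the global attractor: it is compact and attracting in $\cX$.
\item[\bf(B)] If {\rm(L)} holds, then $\fA$ is compact, connected and attracting in $W$, and there is an exponential attractor $\fA_{\exp}$ in $W$.
\item[\bf(C)] If the equation is of type $(\om,\La)$, then in the norm of $W$
\[
\dim_f\fA\le C_0\,\fD(r,2^{11}\om,\La),
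\]
where $C_0$ is an absolute constant. The set $\fA_{\exp}$ can be chosen so that $\dim_f\fA_{\exp}\le1+C_0\,\fD(r,2^{11}\om,\La)$.
\end{itemize}
\end{theorem}

Since $W\subset\cCL\subset\cX$, the sets $\fA$ and $\fA_{\exp}$ are also global and exponential attractors for the semigroup on $\cCL$ constructed in \cite{CR}. Thus the restriction on $m_Fr$ and both additional hypotheses in \cite[Theorem 4.2]{CR} can be deleted.

By a \emph{modulus} we mean a continuous, nondecreasing, concave function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$.

\begin{theorem}[Sharpness]\label{th:sharp}
Let $A$ be any operator satisfying {\rm(A)}, and let $G=0$, $h=0$ and $r\ge2$.
\begin{itemize}
\item[\bf(A)] There are $c,\om_0>0$, depending only on $A$, with the following property. For all $\om\ge\om_0$ and $\La\ge0$ there are bounded, globally Lipschitz $F_0$ and $\eta$ such that \eqref{eq} is of type $(\om,\La)$ and, already in the norm of $\cC$,
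\[
\dim_H\fA\ge c\,\fD(r,\om/2,\La).
\]
\item[\bf(B)] Let $\varpi$ be a modulus with $\varpi(s)/s\to\infty$ as $s\to0$. There are a bounded, globally Lipschitz $F_0$ and a delay with $|\eta(\va)-\eta(\psi)|\le C\varpi(|\va-\psi|_\cC)$ such that $\fA$ contains a homeomorphic copy of the Hilbert cube $[0,1]^{\mathbb N}$.
\end{itemize}
\end{theorem}

We write $\asymp$ for two-sided bounds with constants depending only on $A$.

\begin{corollary}\label{co}
Suppose that $N(\la)\asymp\la^{d/2}$ for $\la\ge\la_1$, as is the case for \eqref{rd}. Let $p=(2d+4)/(d+4)$.
\begin{itemize}
\item[\bf(a)] For $r\ge2$, $\La\ge0$ and $\om$ above a constant depending only on $A$,
\[
\sup\{\dim_f\fA:\text{\eqref{eq} is of type }(\om,\La)\}\asymp r\big(\om^{1+d/2}+\La^p\big).
\]
\item[\bf(b)] Fix $F_0,G,h$ as in Theorem~\ref{th:main}. For all $r>0$, $L\ge2$ and all $L$-Lipschitz $\eta$, we have $\dim_f\fA\le C(1+r)(L\ln L)^p$, with $C$ independent of $r$, $L$ and $\eta$.
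\item[\bf(c)] There is a single bounded Lipschitz $F_0$ such that, for $G=0$, $h=0$, $r\ge2$ and large $L$,
\[
\sup\{\dim_f\fA:\eta\text{ is $L$-Lipschitz}\}\asymp rL^p .
\]
\end{itemize}
\end{corollary}

\begin{remark}
Sharpness refers to the class of Lipschitz data. Our examples are nonlocal in space and not differentiable, and better bounds may hold for particular models. We do not know whether the logarithm in (b) can be removed for every $F_0$.
\end{remark}

The proofs occupy the next three subsections.

\subsection{Existence of a global attractor}

\begin{proposition}[Dissipativity]\label{pr:diss}
Let Assumptions~\ref{as:basic} and \ref{as:D} hold. There is $R_*$, independent of $r$ and $\eta$, with the following property. For every bounded $B\subset\cX$ there is $t_B$ such that all solutions starting in $B$ satisfy
\begin{equation}\label{diss}
\|u(t)\|+\|u(t)\|_{3/4}\le R_*,\quad\|u(t)-u(s)\|_{1/2}\le R_*|t-s|^{1/4},\qquad t,s\ge t_B-r .
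\end{equation}
If $\eta$ has Lipschitz constant $L_\eta$ on the ball $|\va|_\cC\le R_*$, then in addition
\begin{equation}\label{dissW}
u_t\in W,\qquad|u_t|_W\le c\ln(2+L_\eta),\qquad t\ge t_B+r+2,
\end{equation}
with $c$ independent of $r$ and $\eta$.
\end{proposition}

\begin{proof}
Fix $m\in(m_F,\mu)$. The function $y=\|u\|^2$ is $C^1$ for $t\ge0$. Multiplying \eqref{eq} by $u$ and using $\|u(t)\|\le|u_t|_\cC$, we obtain
\begin{equation}\label{hal}
\dot y+2\nu\|u\|_{1/2}^2+2\mu y\le2m\max_{[t-r,t]}y+2c_4,
\end{equation}
with $c_4\ge0$ independent of $r$ and $\eta$. We use Halanay's comparison argument. Let $\gamma>0$ solve $\gamma+2me^{\gamma r}=2\mu$, and put
\[
\bar y(t)=1+\frac{c_4}{\mu-m}+|\va|_\cC^2e^{-\gamma t}.
\]
Then $y<\bar y$ on $[-r,0]$. At a first time $t>0$ with $y(t)=\bar y(t)$ we would have
\[
\dot y(t)\le-2\mu\bar y(t)+2m\bar y(t-r)+2c_4=\dot{\bar y}(t)-2(\mu-m),
\]
which is impossible. So $y\le2+c_4/(\mu-m)$ for large $t$, uniformly over $B$.

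Now \eqref{hal} bounds $\int_t^{t+1}\|u\|_{1/2}^2\,ds$ for large $t$. The uniform Gronwall lemma applied to \eqref{H1} bounds $\|u(t)\|_{1/2}$, and hence $\|f_u(t)\|$. None of these bounds depends on $r$ or $\eta$. Lemma~\ref{le:lin}(i) gives \eqref{diss}.

By \eqref{diss}, estimate \eqref{hold} holds for $t,s\ge t_B$, with $C$ independent of $r$ and $\eta$. Lemma~\ref{le:lin}(ii) on intervals of length one then gives \eqref{dissW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(A)]
Let $u^n$ be solutions starting in a bounded set, and let $t_n\to\infty$. By \eqref{diss} and the Arzel\`a--Ascoli theorem, a subsequence of $u^n(t_n+\cdot)$ converges in $H_{1/2}$, locally uniformly on $\R$, to a bounded function $v$. Since $F$ and $G$ are continuous, we can pass to the limit in Duhamel's formula. Hence $v$ is a solution on $\R$, and $u^n_{t_n}\to v_0\in\fA$ in $\cX$ along the subsequence. Thus $\fA$ is nonempty and attracting.

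A bounded solution on $\R$ satisfies \eqref{diss} at all times, so $\fA$ is bounded. Every sequence in $\fA$ therefore has the form $u^n_{t_n}$ considered above, and $\fA$ is compact.
\end{proof}

\subsection{Dimension and exponential attractor}

Let the equation be of type $(\om,\La)$, with $\cB,L_F,L_\eta,M$ as in Definition~\ref{de:type}. The set
\[
\cB_0=\{\va\in\cB:S_t\va\in\cB\text{ for all }t\ge0\}
\]
is absorbing and forward invariant, and $S_t\fA=\fA\subset\cB_0$. We identify a point of $\cB_0$ with the solution starting there. Each such solution is $M$-Lipschitz on $[-r,\infty)$ in $H$.

The first lemma reduces everything to the norm of $\cC$.

\begin{lemma}[Smoothing]\label{le:smooth}
If $\va,\psi\in\cB_0$ and $\delta=|\va-\psi|_\cC>0$, then
\[
|S_{r+2}\va-S_{r+2}\psi|_W\le C\delta\ln(2+1/\delta).
\]
\end{lemma}

\begin{proof}
Let $u,v$ be the two solutions, $z=u-v$ and $f=f_u-f_v$. By \eqref{lip} and \eqref{Flip}, we have $\|z\|\le C\delta$ and $\|f\|\le C(\delta+\|z\|_{1/2})$ on $[0,r+2]$. Integrate the inequality
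\[
\frac d{dt}\big(t\|z\|_{1/2}^2\big)\le\|z\|_{1/2}^2+t\|f\|^2
\]
and use \eqref{lip}. This gives $\|z\|_{1/2}+\|f\|\le C\delta$ on $[1,r+2]$. The solutions are Lipschitz in $H$ and bounded in $H_1$, so they are $\frac12$-H\"older in $H_{1/2}$. Hence $f$ is $\frac12$-H\"older with a uniform constant. Apply Lemma~\ref{le:lin}(ii) on $[t-1,t]$ for $2\le t\le r+2$.
\end{proof}

We shall write the parabolic energy as a Hilbert norm. Let $\cE=L^2(0,\infty;H)$. For $s\ge0$ define $J_s:H\to\cE$ by
\[
(J_sv)(t)=\sqrt2\,A^{1/2}e^{-(t-s)A}v\quad(t>s),\qquad(J_sv)(t)=0\quad(t\le s).
\]
Expansion in the basis $e_k$ shows that $J_s$ is an isometry, and it is strongly continuous in $s$. If $\dot z+Az=f$, then
\begin{equation}\label{energy}
\Big\|J_0z(0)+\int_0^tJ_sf(s)\,ds\Big\|_\cE^2=\|z(t)\|^2+2\int_0^t\|z(s)\|_{1/2}^2\,ds .
\end{equation}
Indeed, the element on the left equals $\sqrt2A^{1/2}z$ on $(0,t)$ and $J_tz(t)$ on $(t,\infty)$. For an interval $I\subset[0,\infty)$ put
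\[
Y_I(u)=\int_IJ_sF(u_s)\,ds\in\cE .
\]

\begin{lemma}[Entropy of the delay term]\label{le:delay}
Let $I=[a,b]\subset[0,\infty)$ and $\eps,\delta>0$. Let $E\subset\cB_0$, and suppose that $\|u(t)-v(t)\|\le\eps$ for all $u,v\in E$ and $t\in[-r,b]$. Then $E$ splits into at most $\exp(192\La^2|I|^2/\delta^2)$ classes, in each of which
\[
\|Y_I(u)-Y_I(v)\|_\cE\le(2\om|I|+\delta)\eps .
\]
\end{lemma}

\begin{proof}
Fix $w\in E$ and put $\Phi(t)=F_0(w(t))$ on $[-r,b]$, extended by constants to $\R$. This curve is $L_FM$-Lipschitz with values in a Hilbert space. So it is the integral of a Borel function $\Phi'$ with $\|\Phi'\|\le L_FM$.

For $u\in E$ and $s\in I$ let $\si_u(s)=s-\eta(u_s)$. Then
\[
\|F(u_s)-\Phi(\si_u(s))\|\le\om\eps,\qquad|\si_u(s)-\si_w(s)|\le L_\eta\eps .
\]
By the second inequality,
\[
\Phi(\si_u(s))-\Phi(\si_w(s))=\int_{-L_\eta\eps}^{L_\eta\eps}\Phi'(\si_w(s)+\xi)\,a_u(s,\xi)\,d\xi,
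\]
where $a_u(s,\cdot)$ is the signed indicator of the interval from $0$ to $\si_u(s)-\si_w(s)$. Hence $Y_I(u)$ lies within $\om|I|\eps$ of
\[
Y_I(w)+\int_I\int_{-L_\eta\eps}^{L_\eta\eps}k(s,\xi)\,a_u(s,\xi)\,d\xi\,ds,\qquad k(s,\xi)=J_s\Phi'(\si_w(s)+\xi).
\]
The kernel $k$ does not depend on $u$, and $\iint\|k\|_\cE\le2\La|I|\eps$. Since $|a_u|\le1$, Lemma~\ref{le:ent} with diameter $\delta\eps$ gives the required classes.
\end{proof}

Lemma~\ref{le:delay} assumes that the solutions stay close up to the end of $I$. We secure this by an induction over dyadic intervals. We use the equivalent norm $|\va|_*=\max\{|\va|_\cC,4\|\va(0)\|\}$ on $\cC$.

\begin{proposition}[One step]\label{pr:step}
Let $\la\ge2^{11}\om$, $\tau=3/\la$ and $\eps>0$. Every set $E\subset\cB_0$ of $|\cdot|_*$-diameter at most $\eps$ splits into at most $\exp\big(C(N(\la)+\La^2/\la^2)\big)$ classes, in each of which
\begin{equation}\label{step}
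\max_{[0,\tau]}\|u-v\|\le\eps/2,\qquad\|u(\tau)-v(\tau)\|\le\eps/8 .
\end{equation}
The constant $C$ is absolute.
\end{proposition}

\begin{proof}
Choose $q$ so large that $\ell=2^{-q}\tau$ satisfies $(\om+\La)\ell\le1/64$, and put $t_i=i\ell$. The dyadic intervals of level $j$, $0\le j\le q$, are the $2^j$ equal parts of $[0,\tau]$. Put $\delta_j=2^{-9-j/4}$. As $\om\tau\le2^{-9}$, we have
\begin{equation}\label{small}
\sum_j\delta_j\le\frac1{64},\qquad2\om\tau+\frac12\big(\om\tau+\sqrt{\om\tau}\big)\le\frac1{32}.
\end{equation}
For $u,v\in E$ let $z=u-v$ and
\[
e(t)=\Big(\|z(t)\|^2+2\int_0^t\|z\|_{1/2}^2\,ds\Big)^{1/2}.
\]
We construct successively finer partitions $\mathcal P_i$ of $E$, $0\le i\le2^q$, such that any $u,v$ in one class of $\mathcal P_i$ satisfy:
\begin{itemize}
\item[(i)] $e(t)\le\eps/2$ on $[0,t_i]$;
\item[(ii)] $\|Y_I(u)-Y_I(v)\|_\cE\le(2\om|I|+\delta_j)\eps$ for every $j$ and every dyadic interval $I\subset[0,t_i]$ of level $j$.
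\end{itemize}
Since $e(0)\le\eps/4$, we can take $\mathcal P_0=\{E\}$.

Let $i<2^q$, and let $u,v$ lie in one class of $\mathcal P_i$. Take $t\in[t_i,t_{i+1}]$ such that $e\le\eps/2$ on $[0,t]$. The binary expansion of $i$ divides $[0,t_i]$ into dyadic intervals of distinct levels. We use (ii) on these intervals and \eqref{Flip} on $[t_i,t]$, and get
\[
\|Y_{[0,t]}(u)-Y_{[0,t]}(v)\|_\cE\le\Big(2\om\tau+\sum_j\delta_j+(\om+\La)\ell\Big)\eps .
\]
By the Cauchy--Schwarz inequality,
\[
\int_0^t\|G(u)-G(v)\|\,ds\le\big(\om\tau+\sqrt{\om\tau}\big)\frac\eps2 .
\]
Together with \eqref{small}, these bounds give
\begin{equation}\label{sixteenth}
\Big\|\int_0^tJ_s\big(f_u(s)-f_v(s)\big)\,ds\Big\|_\cE\le\frac\eps{16}.
\end{equation}
By \eqref{energy}, $e(t)\le\eps/4+\eps/16<\eps/2$. Since $e$ is continuous, it follows that $e(t)\le\eps/2$ and \eqref{sixteenth} hold for all $t\in[t_i,t_{i+1}]$.

Thus (i) holds up to $t_{i+1}$ without any refinement, and $\|z\|\le\eps$ on $[-r,t_{i+1}]$ within each class of $\mathcal P_i$. We may therefore apply Lemma~\ref{le:delay} in turn to each dyadic interval ending at $t_{i+1}$, with $\delta=\delta_j$ at level $j$. This produces $\mathcal P_{i+1}$.

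Each dyadic interval is used exactly once. So the logarithm of the number of classes in the last partition is at most
\[
\sum_{j=0}^q2^j\cdot192\,\La^2(2^{-j}\tau)^2\delta_j^{-2}
=192\cdot2^{18}\La^2\tau^2\sum_{j=0}^q2^{-j/2}\le C\La^2/\la^2 .
\]
In each class the first inequality of \eqref{step} holds. Applying \eqref{energy} and \eqref{sixteenth} to $z(t)-e^{-tA}z(0)$ gives $\|z(\tau)-e^{-\tau A}z(0)\|\le\eps/16$. With $P=P_{N(\la)}$ we obtain
\[
\|(I-P)z(\tau)\|\le e^{-3}\eps/4+\eps/16\le3\eps/32 .
\]
Within a class, the points $Pu(\tau)$ lie in an $N(\la)$-dimensional ball of radius $\eps/2$. This ball is covered by $65^{N(\la)}$ sets of diameter at most $\eps/32$. The corresponding refinement gives the second inequality of \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(B),(C)]
Choose $\la\ge2^{11}\om$ at which the expression defining $\fD(r,2^{11}\om,\La)$ is at most twice its infimum. (If the infimum is zero, then $\La=0$ and it is attained.) Put $\tau=3/\la$, $n=\lceil r/\tau\rceil\le1+\la r$ and $T=n\tau\ge r$.

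By \eqref{step}, the image under $S_\tau$ of each class in Proposition~\ref{pr:step} again has $|\cdot|_*$-diameter at most $\eps$. We can thus apply the proposition $n$ times with the same $\eps$. Since $T\ge r$, this covers $S_TE$ by at most $Q$ subsets of $|\cdot|_*$-diameter at most $\eps/2$, where
\[
\log_2Q=C_0\,\fD(r,2^{11}\om,\La)
\]
and $C_0$ is absolute. Let $\eps_0>0$ bound the $|\cdot|_*$-diameter of $\cB_0$. By iteration,
\begin{equation}\label{cover}
S_{kT}\cB_0\text{ is covered by at most $Q^k$ sets of $\cC$-diameter at most }2^{-k}\eps_0 .
\end{equation}
Hence $\dim_f\fA\le\log_2Q$ in $\cC$.

By Lemma~\ref{le:smooth}, the map $S_{r+2}$ from $(\cB_0,|\cdot|_\cC)$ to $W$ is H\"older with every exponent below one. So it does not increase the fractal dimension. Since $S_{r+2}\fA=\fA$, the set $\fA$ is compact and attracting in $W$, and the same dimension bound holds there.

Let $B$ be a ball of $W$ containing $\fA$. By \eqref{lip}, $S_tB$ is connected in $\cC$. It contains $\fA$ and lies in any given neighbourhood of $\fA$ for large $t$. So $\fA$ is connected in $\cC$, and also in $W$, because the two topologies agree on $\fA$.

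The exponential attractor is obtained from \eqref{cover} by the usual construction; compare \cite{EFNT,CS}. Choose a $2^{-k}\eps_0$-net $\mathcal N_k\subset S_{kT}\cB_0$ with at most $Q^k$ points, and put
\[
\mathcal M=\bigcup_{k\ge0}\bigcup_{t\ge0}S_t\mathcal N_k\subset\cB_0 .
\]
This set is forward invariant. For $t\ge kT$, the set $S_t\cB_0\subset S_{kT}\cB_0$ lies within $2^{-k}\eps_0$ of it in $\cC$. For each $k\ge1$, $\mathcal M$ is contained in the union of $S_{kT}\cB_0$ and at most $kQ^k$ curves
\[
\{S_t\va:0\le t\le kT\},\qquad\va\in\mathcal N_j,\ j<k .
\]
These curves are $M$-Lipschitz in $\cC$. So $\mathcal M$ is covered by $Ck^2(2Q)^k$ sets of diameter at most $2^{-k}\eps_0$, and $\dim_f\mathcal M\le1+\log_2Q$ in $\cC$.

Let $\fA_{\exp}$ be the closure of $S_{r+2}\mathcal M$ in $W$. By Lemma~\ref{le:smooth} it is compact, has dimension at most $1+\log_2Q$, and attracts exponentially in $W$. It is closed in $\cC$, so \eqref{lip} shows that it is forward invariant.
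\end{proof}

\subsection{Lower bounds}

Throughout this subsection $G=0$, $h=0$ and $r\ge2$. The maps $F_0$ will be bounded, so Assumption~\ref{as:D} holds. The term $N(\la)$ in \eqref{intro} is already needed for constant delays, by the classical count of unstable modes.

\begin{proposition}[Constant delay]\label{pr:const}
For $\om\ge2\la_1$ there is an equation of type $(\om,0)$, with $F_0$ bounded and globally Lipschitz and $\eta\equiv r$, such that $\dim_H\fA\ge\frac19(1+\om r)N(\om/2)$.
\end{proposition}

\begin{proof}
Let $K=N(\om/2)$ and $F_0(v)=-\om\,\Pi(P_Kv)$, where $\Pi$ is the nearest point projection onto the unit ball. In the unit ball of $P_KH$ the equation is $\dot u+Au=\om u(t-r)$. Its characteristic equations are
\[
(\zeta+\la_k)e^{\zeta r}=\om,\qquad k\le K .
\]
Fix $k\le K$ and put $y_0=\sqrt3\,\om/2$. For $0\le y<y_0$ we have $|\la_k+iy|<\om$. So there is a unique $x(y)>0$ with $|x(y)+\la_k+iy|e^{x(y)r}=\om$, and it is continuous in $y$. The phase $ry+\arg(x(y)+\la_k+iy)$ is continuous, vanishes at $y=0$, and is at least $ry$. Hence there are at least $\lceil ry_0/2\pi\rceil\ge(1+\om r)/9$ distinct roots with $\operatorname{Re}\zeta>0$ and $\operatorname{Im}\zeta\ge0$.

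The corresponding functions $\operatorname{Re}(e^{\zeta t})e_k$ are linearly independent on $[-r,0]$. Their small linear combinations stay in the unit ball for $t\le0$, and they extend to bounded solutions on $\R$. So $\fA$ contains a ball of the required dimension.
\end{proof}

For the term $\La^2/\la^2$ we use one fixed nonlinearity $F_*$, depending only on $A$. The first two modes will serve as a clock and the others as a memory.

Choose a smooth embedding $x:\R/\Z\to P_2H$ with $x(t)=e^{-\la_1t}e_1$ for $0\le t\le\frac12$. The $1$-periodic function $\gamma=\dot x+Ax$ vanishes on $[0,\frac12]$. Put $\rho_k=\min\{2^{-k-2},\la_k^{-1/2}\}$, and define a $1$-periodic curve by
\[
\Gamma(s)=\sum_{k\ge3}\big(\rho_k-|s-2^{-k}|\big)_+\,e_k,\qquad0\le s\le1 .
\]
The terms have disjoint supports in $(0,\frac12)$. So $\Gamma$ is $1$-Lipschitz in $H$, $\|\Gamma\|_{1/2}\le1$, and
\begin{equation}\label{tent}
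\Gamma(2^{-k}+a)=(\rho_k-a)e_k,\qquad0\le a\le\rho_k .
\end{equation}
On a tubular neighbourhood of the curve $x$ in the plane $P_2H$ there is a smooth map $\vartheta$ into $\R/\Z$ with $\vartheta(x(s))=s$. Let $\chi$ be a smooth cutoff, compactly supported in this neighbourhood and equal to one on the curve. We set
\[
F_*(v)=-\chi(P_2v)\,(\gamma+\Gamma)\big(\vartheta(P_2v)\big).
\]
This map has a global Lipschitz constant $L_*$ in $H$, and its range is bounded in $H_{1/2}$. For any delay $\eta$, the solutions of \eqref{eq} with $F_0=F_*$ satisfy
\[
\|Au(t)\|\le\|Ae^{-tA}u(0)\|+\sup_v\|F_*(v)\|_{1/2}\int_0^\infty\|A^{1/2}e^{-sA}\|\,ds .
\]
In view of Proposition~\ref{pr:diss}, there is therefore $M_*$, depending only on $A$, such that the ball of radius $M_*$ in $W$ is absorbing for every Lipschitz $\eta$. Consequently,
\begin{equation}\label{type*}
\text{if $F_0=F_*$ and $\eta$ is $L$-Lipschitz, \eqref{eq} is of type }(L_*,L_*M_*L).
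\end{equation}

We call a Lipschitz function $\si:\R\to\R$ a \emph{control} if it maps each interval $[i,i+\frac12]$, $i\in\Z$, into itself and is the identity outside these intervals. Then $\gamma(\si(t))=\gamma(t)$. Put
\[
u^\si(t)=x(t)+\int_{-\infty}^te^{-(t-s)A}\Gamma(\si(s))\,ds .
\]
We have $P_2u^\si=x$. The quantity $\|Au^\si\|+\|\dot u^\si\|$ is bounded by a constant depending only on $A$, and
\begin{equation}\label{control}
\dot u^\si(t)+Au^\si(t)+F_*\big(u^\si(\si(t)-1)\big)=0 .
\end{equation}

\begin{lemma}[From controls to a delay]\label{le:ext}
Let $\Sigma$ be a nonempty family of $L$-Lipschitz controls, $L\ge1$, invariant under the shifts $\si\mapsto\si(\cdot+i)-i$, $i\in\Z$. Suppose that for some modulus $\varpi$
\begin{equation}\label{read}
|\si(t)-\si'(t)|\le\varpi\big(|u^\si_t-u^{\si'}_t|_\cC\big),\qquad\si,\si'\in\Sigma,\ t\in\R .
\end{equation}
Then there is $\eta:\cC\to[\frac12,\frac32]$ with modulus of continuity $c(Ls+\varpi(s))$, $c=c(A)$, such that the attractor of \eqref{eq} with $F_0=F_*$ contains $u_0^\si$ for all $\si\in\Sigma$.
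\end{lemma}

\begin{proof}
We want to set $\eta(u^\si_t)=1+t-\si(t)\in[\frac12,\frac32]$. Take two pairs $(\si,t)$ and $(\si',t')$, and let $\delta=|u^\si_t-u^{\si'}_{t'}|_\cC$. Replacing $(\si',t')$ by $(\si'(\cdot+i)-i,\,t'-i)$ changes neither the segment nor the proposed value. So we may assume $|t-t'|\le\frac12$.

Since $x$ is an embedding, $|t-t'|\le c\|x(t)-x(t')\|\le c\delta$. The bound on $\dot u^{\si'}$ then gives $|u^\si_t-u^{\si'}_t|_\cC\le c\delta$, with a larger $c\ge1$. By \eqref{read} and concavity,
\[
|(t-\si(t))-(t'-\si'(t'))|\le(1+L)|t-t'|+\varpi(c\delta)\le2c\,(L\delta+\varpi(\delta)).
\]
Thus $\eta$ is well defined on these segments and has the stated modulus. Extend it to $\cC$ with the same modulus by McShane's theorem \cite{McS}, and truncate it to $[\frac12,\frac32]$. By \eqref{control}, each $u^\si$ is a bounded solution of \eqref{eq} on $\R$.
\end{proof}

\begin{proposition}[State-dependent delay]\label{pr:code}
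There is $c_*=c_*(A)$ with the following property. For all integers $K\ge2$ and $m\ge\la_{2K}$ there is a delay $\eta$ with Lipschitz constant at most $c_*m\sqrt K$ such that the attractor of \eqref{eq} with $F_0=F_*$ satisfies $\dim_H\fA\ge rmK/39$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Cantor set.} We index the coordinates of $\R^K$ by $k=K+1,\dots,2K$. Following the Gilbert--Varshamov argument, let $Z$ be a maximal subset of $\{0,1\}^K$ in which distinct words differ in at least $K/4$ places. By Hoeffding's inequality, a Hamming ball of radius $K/4$ has at most $2^Ke^{-K/8}$ points. Hence $|Z|\ge e^{K/8}$. Put
\[
\cK=\Big\{\sum_{l\ge1}5^{-l}w_l:w_l\in Z\Big\},\qquad\Theta\Big(\sum_{l\ge1}5^{-l}w_l\Big)=\sum_{l\ge1}5^{-l}w_{l+1}.
\]
If the expansions of $\xi$ and $\xi'$ first differ at position $l$, then
\begin{equation}\label{sep}
|\xi-\xi'|_2\ge\big(\tfrac12-\tfrac14\big)5^{-l}\sqrt K=\tfrac14\,5^{-l}\sqrt K .
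\end{equation}
So expansions are unique, and $\Theta$ maps $\cK$ onto itself. Also $|\Theta\xi-\Theta\xi'|_\infty\le\frac{25}45^{-l}$, and therefore
\begin{equation}\label{gain}
|\Theta\xi-\Theta\xi'|_\infty\le25K^{-1/2}|\xi-\xi'|_2,\qquad\xi,\xi'\in\cK .
\end{equation}

\emph{Step 2: the controls.} Let $n=\lfloor r\rfloor-1\ge r/3$. Consider all arrays of points $\xi^{ij}\in\cK$, with $i\in\Z$ and $1\le j\le m$, such that
\begin{equation}\label{rule}
\xi^{ij}=\Theta\xi^{i-n,j}.
\end{equation}
Divide $[i,i+\frac14]$ into $m$ equal blocks $B_{ij}$. Divide each block into $K$ slots of length $\ell=1/(4mK)$, labelled $k=K+1,\dots,2K$. For $y\in[0,1]$ let
\[
\chi_0(y)=\min\{1,4y,4(1-y)\},\qquad\chi_1(y)=\big(1-4|y-\tfrac12|\big)_+ .
\]
Note that $\chi_0=1$ on the support of $\chi_1$, and $\int_0^1\chi_1=\frac14$. Put $\rho=\rho_{2K}$.

To each array we assign a control. On the slot $[a,a+\ell]$ of $B_{ij}$ with label $k$, let
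\[
\si(a+\ell y)=i+2^{-k}\chi_0(y)+\rho\,\xi^{ij}_k\chi_1(y).
\]
On $[i+\frac14,i+\frac12]$ let $\si$ increase linearly from $i$ to $i+\frac12$, and let $\si(t)=t$ elsewhere. These controls form a shift invariant family $\Sigma$. Their Lipschitz constants are at most $\max\{2,4\cdot2^{-K}/\ell\}\le8m$.

\emph{Step 3: recovering the array from the solution.} Let $\si,\si'$ correspond to arrays $\xi,\xi'$, and let $z=u^\si-u^{\si'}$. By \eqref{tent}, on the slot of $B_{ij}$ with label $k$ we have
\[
\dot z+Az=-\rho\,(\xi^{ij}_k-\xi'^{\,ij}_k)\,\chi_1(y)\,e_k .
\]
Write $B_{ij}=[a',b']$. Since $\la_k(b'-a')\le\frac14$ for $k\le2K$, Duhamel's formula gives
\[
\big\|z(b')-e^{-(b'-a')A}z(a')\big\|\ge\frac{\rho\ell}8\,|\xi^{ij}-\xi'^{\,ij}|_2 .
\]
Hence
\begin{equation}\label{recover}
\rho\,|\xi^{ij}-\xi'^{\,ij}|_2\le64\,mK\max_{B_{ij}}\|z\| .
\end{equation}
If $t\in B_{ij}$, then $B_{i-n,j}\subset[t-r,t]$. By \eqref{rule}, \eqref{gain} and \eqref{recover},
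\[
|\si(t)-\si'(t)|\le\rho\,|\xi^{ij}-\xi'^{\,ij}|_\infty\le1600\,m\sqrt K\,|z_t|_\cC .
\]
Outside the blocks $\si=\si'$. Lemma~\ref{le:ext} now provides a delay with Lipschitz constant at most $c_*m\sqrt K$ whose attractor contains all $u_0^\si$.

\emph{Step 4: the dimension.} By \eqref{recover}, the map $u_0^\si\mapsto(\xi^{ij})_{-n\le i<0,\,1\le j\le m}$ is well defined and Lipschitz. Its image is all of $\cK^{nm}$, because $\Theta$ is onto.

Give $\cK^{nm}$ the measure for which all digits are independent and uniform on $Z$. By \eqref{sep}, a set of diameter less than $\frac145^{-l}\sqrt K$ has measure at most $|Z|^{-lnm}$. The mass distribution principle gives
\[
\dim_H\fA\ge\dim_H\cK^{nm}\ge\frac{nm\ln|Z|}{\ln5}\ge\frac{nmK}{13}\ge\frac{rmK}{39}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(A)]
Fix $\beta\in(0,\frac12]$ with $2L_*M_*c_*\sqrt\beta\le1$. Choose $\om_0\ge\max\{1,2\la_1,L_*\}$ with $\beta N(\om_0/2)\ge8$. Note that an equation of a given type is also of every larger type.

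If $\La^2\le(\om/2)^2N(\om/2)$, then $\fD(r,\om/2,\La)\le2(1+\om r)N(\om/2)$, and Proposition~\ref{pr:const} gives the claim.

Otherwise let $\la$ be the first of the numbers $\om,2\om,4\om,\dots$ with $\la^2N(\la)\ge\La^2$, and put $\kappa=\La/\la$. Then $\kappa^2\le N(\la)$ and $N(\la/2)<4\kappa^2$. Evaluating the expression in $\fD$ at $\la/2$, we find
\[
\fD(r,\om/2,\La)\le8\la r\kappa^2 .
\]
Take $m=\lceil\la\rceil\le2\la$ and $K=\lfloor\beta\kappa^2\rfloor\ge2$. Since $2K\le N(\la)$, we have $\la_{2K}\le m$, so Proposition~\ref{pr:code} applies. We also have $L_*M_*c_*m\sqrt K\le\la\kappa=\La$. By \eqref{type*}, the resulting equation is of type $(\om,\La)$. Its attractor satisfies $\dim_H\fA\ge\beta\la r\kappa^2/78$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(B)]
Take $F_0=F_*$. Fix a control $\si_0$ such that $\si_0(t)-t$ is $1$-periodic and $\si_0=\frac18$ on $[\frac18,\frac14]$. Choose disjoint closed intervals $I_l\subset[\frac18,\frac14]$, $l\ge1$, of positive length. Let $\phi_l$ be the $1$-periodic tent function of height one supported on $I_l+\Z$. For $\xi\in[0,1]^{\mathbb N}$ put
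\[
\si_\xi=\si_0+\sum_l\eps_l\xi_l\phi_l,\qquad0<\eps_l\le\min\{\rho_3/l,\ 1/\operatorname{Lip}\phi_l\}.
\]
These controls are uniformly Lipschitz, and each is fixed by the shifts.

Let $z=u^{\si_\xi}-u^{\si_{\xi'}}$. By \eqref{tent}, $\dot z+Az=-\eps_l(\xi_l-\xi'_l)\phi_le_3$ on $I_l+\Z$. Every interval $[t-r,t]$ contains an integer translate of $I_l$. As in \eqref{recover}, we get
\begin{equation}\label{cube}
\eps_l|\xi_l-\xi'_l|\le L_l|z_t|_\cC,\qquad t\in\R,
\end{equation}
where $L_l$ depends only on $|I_l|$ and $\la_3$.

Choose $s_l>0$ with $L_ls\le\varpi(s)$ for $s\le s_l$, and require in addition that $\eps_l\le\varpi(s_l)$. Then $\min\{\eps_l,L_ls\}\le\varpi(s)$ for all $s\ge0$ and all $l$, so \eqref{read} holds. Lemma~\ref{le:ext} gives a delay with
\[
|\eta(\va)-\eta(\psi)|\le\min\{1,C(s+\varpi(s))\}\le C'\varpi(s),\qquad s=|\va-\psi|_\cC .
\]
The map $\xi\mapsto u_0^{\si_\xi}\in\fA$ is continuous because $\eps_l\to0$, and it is injective by \eqref{cube}. Hence it is an embedding of the Hilbert cube.
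\end{proof}

\begin{proof}[Proof of Corollary~\ref{co}]
The terms $\la^{1+d/2}$ and $\La^2/\la$ are both equal to $\La^p$ at $\la=\La^{4/(d+4)}$. So, for $\om\ge\max\{1,\la_1\}$,
\[
\fD(r,\om,\La)\le C(1+r)\big(\om^{1+d/2}+\La^p\big),
\]
and for $r\ge2$ the reverse inequality holds with another constant. Part (a) now follows from Theorems~\ref{th:main} and \ref{th:sharp}. Part (b) follows from \eqref{apriori}.

In (c) take $F_0=F_*$. The upper bound follows from \eqref{type*}. For the lower bound, apply Proposition~\ref{pr:code} with $K=\lfloor\beta L^{2d/(d+4)}\rfloor$ and $m=\lceil\la_{2K}\rceil\asymp K^{2/d}$. If $\beta=\beta(A)$ is small and $L$ is large, then $c_*m\sqrt K\le L$ and $mK\asymp L^p$.
\end{proof}

\appendix
\section{Appendix}

We give the standard notions in a form which does not require uniqueness, and then prove two auxiliary lemmas.

\begin{definition}
Let $Y$ be $\cX$ or $W$.
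\begin{itemize}
\item A set $\cB$ is \emph{absorbing} if for each bounded $B\subset\cX$ there is $t_B$ such that $u_t\in\cB$ for all $t\ge t_B$ and all solutions with $u_0\in B$.
\item A set $E$ is \emph{attracting in $Y$} if, for each bounded $B\subset\cX$, $\operatorname{dist}_Y(u_t,E)\to0$ as $t\to\infty$, uniformly over all solutions with $u_0\in B$.
\item An \emph{exponential attractor in $W$} is a compact forward invariant set $E\subset W$ of finite fractal dimension such that $\operatorname{dist}_W(u_t,E)\le C_Be^{-\gamma t}$ for all these solutions and all $t\ge t_B$, with some $\gamma>0$.
\end{itemize}
\end{definition}

The fractal dimension of a totally bounded set is
\[
\dim_fE=\limsup_{\eps\to0}\frac{\ln n(E,\eps)}{\ln(1/\eps)},
\]
where $n(E,\eps)$ is the least number of sets of diameter at most $\eps$ which cover $E$. The Hausdorff dimension satisfies $\dim_HE\le\dim_fE$.

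The first lemma belongs to the classical theory of analytic semigroups; see \cite{Henry}.

\begin{lemma}\label{le:lin}
Let $f\in C([a,b];H)$, and let $z$ be a mild solution of $\dot z+Az=f$ on $[a,b]$.
\begin{itemize}
\item[\rm(i)] If $\|z\|,\|f\|\le R$ on $[a,b]$, then
\[
\|z(t)\|_{3/4}\le cR,\qquad\|z(t)-z(s)\|_{1/2}\le cR|t-s|^{1/4}
\]
for $t,s\in[a+1,b]$, with $c=c(\la_1)$. If also $\|z(a)\|_{3/4}\le R$, this holds on $[a,b]$.
\item[\rm(ii)] Let $0<b-a\le1$, $\|f\|\le\delta$ and $\|f(t)-f(s)\|\le K|t-s|^\alpha$, where $\alpha,\delta>0$. Then $z\in C^1((a,b];H)\cap C((a,b];H_1)$ and
\[
\|\dot z(b)\|+\|Az(b)\|\le2\|Ae^{-(b-a)A}z(a)\|+c_\alpha\delta\ln(2+K/\delta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Duhamel's formula on intervals of length at most one and the bounds $\|A^\beta e^{-tA}\|\le t^{-\beta}$ and $\|A^{-\beta}(I-e^{-tA})\|\le t^\beta$, $0\le\beta\le1$.

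For the regularity in (ii), see \cite[Section 3.2]{Henry}. To get the estimate, write
\[
Az(b)=Ae^{-(b-a)A}z(a)+(I-e^{-(b-a)A})f(b)+\int_a^bAe^{-(b-s)A}\big(f(s)-f(b)\big)\,ds .
\]
The last term has norm at most $\int_0^1\min\{2\delta,Ks^\alpha\}\,ds/s$. Split this integral at $s=(2+K/\delta)^{-1/\alpha}$, and use $\dot z=f-Az$.
\end{proof}

The second lemma is a form of the well-known volume bound for the entropy of a Hilbert--Schmidt ellipsoid.

\begin{lemma}\label{le:ent}
Let $k$ be a Bochner integrable function with values in a separable real Hilbert space, and let $\int\|k\|\le\ell$. For every $\delta>0$, the set of integrals $\int ka$, where $a$ is measurable and $|a|\le1$, is covered by at most $\exp(48\ell^2/\delta^2)$ sets of diameter at most $\delta$.
\end{lemma}

\begin{proof}
We may discard the set where $k=0$. The operator $Tg=\int k\|k\|^{-1/2}g$ on $L^2$ has Hilbert--Schmidt norm at most $\sqrt\ell$. Moreover, $\int ka=Tg$ for $g=a\|k\|^{1/2}$, and $\|g\|_{L^2}\le\sqrt\ell$. So our set lies in an ellipsoid whose semiaxes satisfy $\sum s_i^2\le\ell^2$.

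Put $\rho=\delta/4$, and let $U$ be the projection of the ellipsoid onto the axes with $s_i>\rho$. Take a maximal $\rho$-separated subset of $U$. Every point of the ellipsoid is within $2\rho$ of this subset. The open balls of radius $\rho/2$ about its points, taken in the span of $U$, are disjoint and lie in $\frac32U$. Comparing volumes, we see that the number of points is at most
\[
\prod_{s_i>\rho}\frac{3s_i}\rho\le\exp\Big(3\sum_i\frac{s_i^2}{\rho^2}\Big)\le\exp(48\ell^2/\delta^2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M.~Anikushin, \emph{Variational description of uniform Lyapunov exponents via adapted metrics on exterior products}, arXiv:2304.05713.

\bibitem{BV} A.~V.~Babin and M.~I.~Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.

\bibitem{CR} I.~Chueshov and A.~Rezounenko, \emph{Finite-dimensional global attractors for parabolic nonlinear equations with state-dependent delay}, Commun. Pure Appl. Anal. 14 (2015), 1685--1704. Statements are numbered as in arXiv:1412.4293.

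\bibitem{CS} R.~Czaja and S.~Sonner, \emph{A panoramic view of exponential attractors}, arXiv:2506.10388.

\bibitem{EFNT} A.~Eden, C.~Foias, B.~Nicolaenko and R.~Temam, \emph{Exponential Attractors for Dissipative Evolution Equations}, Masson and Wiley, 1994.

\bibitem{Farmer} J.~D.~Farmer, \emph{Chaotic attractors of an infinite-dimensional dynamical system}, Physica D 4 (1982), 366--393.

\bibitem{Halanay} A.~Halanay, \emph{Differential Equations: Stability, Oscillations, Time Lags}, Academic Press, 1966.

\bibitem{HKWW} F.~Hartung, T.~Krisztin, H.-O.~Walther and J.~Wu, \emph{Functional differential equations with state-dependent delays: theory and applications}, in Handbook of Differential Equations: Ordinary Differential Equations, vol.~3, Elsevier, 2006, 435--545.

\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

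\bibitem{HFW} E.~Hern\'andez, D.~Fernandes and J.~Wu, \emph{Existence and uniqueness of solutions, well-posedness and global attractor for abstract differential equations with state-dependent delay}, J. Differential Equations 302 (2021), 753--806.

\bibitem{HC} W.~Hu and T.~Caraballo, \emph{Topological dimensions of attractors for partial functional differential equations in Banach spaces}, arXiv:2303.04094.

\bibitem{KR} T.~Krisztin and A.~Rezounenko, \emph{Parabolic partial differential equations with discrete state-dependent delay: classical solutions and solution manifold}, arXiv:1412.0219.

\bibitem{Lad} O.~Ladyzhenskaya, \emph{Attractors for Semigroups and Evolution Equations}, Cambridge University Press, 1991.

\bibitem{McS} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{WL} R.~Wang and D.~Li, \emph{Global existence, regularity, and dissipativity of reaction-diffusion equations with state-dependent delay and supercritical nonlinearities}, arXiv:2402.15996.

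\end{thebibliography}

\end{document}
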